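# Tight Virtual Costs for Multi-Agent Contract Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hidden-action principal-agent problems with $n$ agents, at most $\ell$ actions per agent, and arbitrary outcome distributions. Cacciamani, Bernasconi, Castiglioni and Gatti showed that a linear contract earns a fraction $1-n/\alpha$ of the social welfare of a virtual instance whose costs are multiplied by $\alpha>n$. We show that the exact threshold for deterministic contracts is $\kappa=n-(n-1)/\ell$. Below $\kappa$ no fraction can be guaranteed. Above it, a linear contract earns the fraction $\rho(\kappa/\alpha)$, where $\rho(x)=x/\ln\frac1{1-x}$, and this is asymptotically optimal as $n\ell$ grows. The proof uses a new reduction to a single agent, whose virtual cost function is pointwise the least possible. At $\alpha=n\ge2$, the guarantee improves from $\ell^{-n}$ to $(1+o(1))/\ln\ell$, which even randomized contracts cannot beat. We then turn to the Bayesian problem. Without limited liability, the optimal fraction is exactly $\big(\alpha\int_0^{1/\alpha}(1-t)^{-n}dt\big)^{-1}$ for every $n$ and every $\alpha>1$, and affine contracts attain it. With limited liability and $n\ge2$, it is zero for every $\alpha$, even for randomized contracts.

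## 1 Introduction

A principal who hires a team usually observes the result of the joint work, but not what each member did. Every member must then be rewarded on the basis of the same outcome. This may cost more than the outcome is worth [H82], so in general the principal cannot secure any fraction of the social welfare.

Cacciamani, Bernasconi, Castiglioni and Gatti [CBCG24] measure this loss through *virtual costs*. Let $\mathsf V^\alpha$ be the optimal social welfare after all costs are multiplied by $\alpha$. They prove that, with $n$ agents and for every $\delta>0$, some linear contract gives the principal at least
$$\frac{\delta}{1+\delta}\,\mathsf V^{n(1+\delta)}.\tag{1}$$
They obtain the same bound in Bayesian settings without limited liability. They also show that a multiplier $n^{1-\varepsilon}$ does not yield a fraction independent of $n$. This leaves three questions.

1. *What is the least multiplier $\alpha$ for which a fraction of $\mathsf V^\alpha$ can be guaranteed?*
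2. *What is the best fraction at each multiplier?*
3. *Do randomized contracts or private types change the answers?*

### 1.1 Our Contributions

Let $\ell$ bound the number of actions of each agent, and define
$$\kappa:=n-\frac{n-1}{\ell},\qquad \rho(x):=\frac{x}{\ln\frac1{1-x}},\qquad \beta_n(\alpha):=\Big(\alpha\int_0^{1/\alpha}\frac{dt}{(1-t)^n}\Big)^{-1}.$$
The table lists the fraction of the benchmark that the principal can guarantee. LL stands for limited liability.

| Setting | Benchmark | [CBCG24] | This paper |
|---|---|---|---|
| No types, deterministic | $\mathsf V^\alpha$ | $1-n/\alpha$ for $\alpha>n$ | $\rho(\kappa/\alpha)$ for $\alpha>\kappa$; zero for $\alpha<\kappa$ |
| No types, $n\ge2$ | $\mathsf V^n$ | $\ell^{-n}$ | $(1+o(1))/\ln\ell$, tight |
| Bayesian, no LL | $\mathsf V^\alpha$ | $1-n/\alpha$ for $\alpha>n$ | exactly $\beta_n(\alpha)$ for $\alpha>1$ |
| Bayesian, LL, $n\ge2$ | $\mathsf V^\alpha$ | zero if deterministic | zero even if randomized |
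| Bayesian, no LL, non-increasing density on $[0,d]^n$ | $\mathsf V^1$ | $(n+1)^{-(n+1)}$ | at least $(n-1)4^{-n}$, at most $2^{-n}$ |

The reduction of [CBCG24] splits a single-agent contract equally among the agents. We split it in proportion to *stakes*, which are defined by a quadratic recursion along each agent's list of costs. This replaces the virtual cost $n\,c(a)$ of an action profile $a$ by a *team cost* $T(a)\le\kappa\,c(a)$. No smaller function works (Proposition 4.1). With binary actions, the threshold falls from $n$ to $(n+1)/2$.

The resulting fraction $\rho(\kappa/\alpha)$ is nearly exact: no deterministic contract can guarantee more than $\rho((\kappa-1/\ell)/\alpha)$. When the number of actions is unbounded, linear contracts are worst-case optimal even among randomized contracts with private recommendations.

In the Bayesian problem we keep the affine contracts of [CBCG24], but use a range of slopes and account for the fees that they collect. The threshold falls from $n$ to $1$. A matching instance shows that no randomized contract does better, for any $n$ and $\alpha$.

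Three points remain open. For fixed finite $(n,\ell)$ we bracket the optimal deterministic fraction but do not give it exactly. For fixed $\ell$ we do not determine the threshold of randomized contracts. In the last row of the table we determine the order of the exponent, but not its base.

### 1.2 Related Works

**Works on Single-Agent Contract Design.** With one agent and $\ell$ actions, the worst-case gap between social welfare and the principal's utility is $\ell$ [BBCS16, DRT19]. Kambhampati, Toikka and Vohra [KTV24] and Peng and Tang [PT24] study a principal who knows only part of the technology and randomizes over linear contracts. The function $\rho$ and the idea of integrating over the agent's share appear there, and we use both. Alon et al. [ADLT23] bound the welfare extracted by linear contracts under distributional assumptions, which [CBCG24] extend to teams.

**Works on Multi-Agent Contract Design.** Linear contracts with fixed shares induce a weighted potential game [DDPP24, DEFK25]. Peng and Tang [PT24] extend their robust analysis to teams. With equal shares, that argument gives the fraction $\rho(n/\alpha)$ for $\alpha>n$, so we claim no novelty for that bound. Theorem 3.2 strictly improves it for all $n\ge2$ and all $\ell$. Our upper bounds differ from theirs in that the principal knows the instance.

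Zuo [Z26] optimizes the weights of the potential, obtaining shares proportional to $\sqrt{c_i}$ and the aggregate cost $(\sum_i\sqrt{c_i})^2$. This is the closest precursor of our team cost. It equals $n\,c(a)$ when costs are balanced, so it does not lower the threshold.

Other works avoid virtual costs by assuming complement-free rewards [DEFK23, DEFK25, AHT25, EFMS26], or by assigning each task to one agent [BCM26]. The use of private recommendations in teams is studied by Rahman and Obara [RO10]. In the Bayesian part, the affine contracts are Groves payments [G73], and the upper bounds adapt Myerson's accounting of information rents [M81].

## 2 Preliminaries

We use the model of [CBCG24]. Each agent $i\in N=\{1,\dots,n\}$ has a set $A_i$ of at most $\ell$ actions, where $\ell\ge2$, and a cost function $c_i:A_i\to[0,1]$. Every agent has an action of cost zero. A profile $a\in\mathcal A=\prod_iA_i$ induces a distribution $F_a$ on a finite set $\Omega$ of outcomes. Outcome $\omega$ gives the principal a reward $r_\omega\in[0,1]$. We write
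$$R(a):=\sum_\omega F_a(\omega)r_\omega,\qquad c(a):=\sum_ic_i(a_i).$$
A *success-failure* instance has two outcomes, $\mathsf s$ and $\mathsf f$, with rewards $1$ and $0$. In such an instance $R(a)$ is the probability of success.

### 2.1 Contract Design

**Randomized contracts.** The principal draws $a\sim\mu$, privately recommends $a_i$ to agent $i$, and pays that agent $\pi_a^i(\omega)$ when the outcome is $\omega$. Limited liability requires $\pi^i_a(\omega)\ge0$. Incentive compatibility requires, for all $i$ and all $a_i,b_i\in A_i$,
$$\sum_{a_{-i}}\mu(a)\Big[\sum_\omega\pi^i_a(\omega)\big(F_a(\omega)-F_{(b_i,a_{-i})}(\omega)\big)-c_i(a_i)+c_i(b_i)\Big]\ge0.\tag{2}$$
The principal's utility is the expected reward minus the expected payments. Its supremum is $\mathrm{Opt}_R$.

**Deterministic contracts.** Here $\mu$ is concentrated on one profile $a$, and we write $p^i$ for the payments. Condition (2) then says that $a$ is a pure Nash equilibrium. The contract is *linear* if $p^i(\omega)=t_ir_\omega$ with $t_i\ge0$. The optimal utilities in these two classes are $\mathrm{Opt}_D$ and $\mathrm{Opt}_L$, so that $\mathrm{Opt}_L\le\mathrm{Opt}_D\le\mathrm{Opt}_R$.

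### 2.2 Virtual Costs

For $\phi:\mathcal A\to\mathbb R_{\ge0}$, let $\mathrm{Opt}_S^\phi$ be the optimal utility when a single agent chooses the whole profile $a$ at cost $\phi(a)$. We write $\mathrm{Opt}_S^\alpha$ when $\phi=\alpha c$. The virtual social welfare is
$$\mathsf V^\alpha:=\max_{a}\{R(a)-\alpha c(a)\}\ge0,$$
and $\mathsf{Sw}:=\mathsf V^1$ is the social welfare.

For $X\in\{L,D,R\}$, let $\Gamma_X(n,\ell,\alpha)$ be the infimum of $\mathrm{Opt}_X/\mathsf V^\alpha$ over instances with $n$ agents, at most $\ell$ actions each, and $\mathsf V^\alpha>0$. We write $\ell=\infty$ when the finite action sets may have any size.

For $x\in(0,1)$ we have $1/\rho(x)=\sum_{k\ge0}x^k/(k+1)$. Hence $\rho$ is decreasing and $\rho(x)>1-x$.

## 3 From Multiple Agents to One through Team Costs

In this section we build the reduction and derive the main guarantee. Fix an agent $i$, and let $0=\gamma_0<\gamma_1<\dots$ be the distinct values of $c_i$. Define $0=\sigma_0<\sigma_1<\dots$ by
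$$\sigma_k(\sigma_k-\sigma_{k-1})=\gamma_k-\gamma_{k-1}.\tag{3}$$
This equation has exactly one solution $\sigma_k>\sigma_{k-1}$. If $c_i(a_i)=\gamma_k$, the *stake* of action $a_i$ is $s_i(a_i):=\sigma_k$. The *team cost* of a profile is
$$T(a):=c(a)+\sum_{i<j}s_i(a_i)\,s_j(a_j).$$
It depends only on the cost functions. The recursion gives it two properties.

**Lemma 3.1.** *In every instance:*

(a) *$c_i(b_i)-c_i(a_i)\ge s_i(a_i)\big(s_i(b_i)-s_i(a_i)\big)$ for all $i$ and all $a_i,b_i\in A_i$;*

(b) *$T(a)\le\kappa\,c(a)$ for all $a\in\mathcal A$.*

Part (a) says that an agent's cost is convex in the stake, with the stake itself as a subgradient. As a result, a best response of the single agent with cost $T$ becomes an equilibrium once the payment is divided in proportion to the stakes.

**Lemma 3.2.** *Let $p:\Omega\to\mathbb R_{\ge0}$, and let $a$ maximize $\sum_\omega F_a(\omega)p(\omega)-T(a)$. Put $S:=\sum_js_j(a_j)$. Define $p^i:=\frac{s_i(a_i)}{S}\,p$ if $S>0$, and $p^i:=0$ otherwise. Then $a$ is a Nash equilibrium under $(p^i)_{i\in N}$.*

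**Theorem 3.1.** *In every instance, $\mathrm{Opt}_D\ge\mathrm{Opt}_S^T$.*

*Proof.* Apply Lemma 3.2 to an optimal single-agent contract. The profile is unchanged, and $\sum_ip^i\le p$. ∎

Applying Lemma 3.2 to linear contracts, and integrating over their total share, gives our main guarantee.

**Theorem 3.2.** *In every instance and for every $\alpha>\kappa$,*
$$\mathrm{Opt}_L\ge\rho(\kappa/\alpha)\,\mathsf V^\alpha.$$
*At the threshold, $\mathrm{Opt}_L\ge\ell^{-n}\,\mathsf V^\kappa$.*

For $\alpha>n$ we have $\rho(\kappa/\alpha)\ge\rho(n/\alpha)>1-n/\alpha$, so the theorem strengthens (1) for every $\delta$. When $n\ge2$, it also covers $\delta=0$ and a range of negative $\delta$. For example, with binary actions and any $n\ge2$, a linear contract earns at least $\rho(3/4)\,\mathsf V^n>0.54\,\mathsf V^n$. The corresponding bound in [CBCG24] is $2^{-n}\,\mathsf V^n$.

## 4 The Limits of Deterministic and Randomized Contracts

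We first show that the team cost is optimal for each fixed choice of cost functions.

**Proposition 4.1.** *Fix action sets and cost functions with $\max_aT(a)\le1$.*

(a) *For all outcome distributions and rewards, if $R(a)>T(a)$ for some $a$, then $\mathrm{Opt}_L>0$.*

(b) *The success-failure instance with $R=T$ has $\mathrm{Opt}_D=0$.*

Consider any virtual cost function $\phi$ for which $\max_a\{R(a)-\phi(a)\}>0$ always implies $\mathrm{Opt}_D>0$. By part (b), it satisfies $\phi\ge T$ at every profile.

Lemma 3.1(b) is tight when all agents have the same equally spaced stakes. This determines the threshold, and a variant of the same instance nearly matches the fraction.

**Theorem 4.1.** *Let $n\ge1$ and $2\le\ell<\infty$. Then $\Gamma_D(n,\ell,\alpha)>0$ if and only if $\alpha\ge\kappa$. For every $\alpha>\kappa$,*
$$\rho\Big(\frac\kappa\alpha\Big)\le\Gamma_L(n,\ell,\alpha)\le\Gamma_D(n,\ell,\alpha)\le\rho\Big(\frac{\kappa-1/\ell}{\alpha}\Big).$$

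The two arguments of $\rho$ have ratio $m/(m+1)$, where $m=n(\ell-1)$. So for fixed $\kappa/\alpha$, the bounds meet as soon as either $n$ or $\ell$ tends to infinity.

Randomized contracts can be arbitrarily better than deterministic ones [CBCG24]. In particular, the principal can test an agent while secretly asking the others to shirk. We defeat such tests with a product technology, in which lowering an action reduces the success probability by the same factor whatever the others do.

**Theorem 4.2.** *For every $n\ge1$ and every $X\in\{L,D,R\}$,*
$$\Gamma_X(n,\infty,\alpha)=\begin{cases}\rho(n/\alpha)&\text{if }\alpha>n,\\0&\text{if }\alpha\le n.\end{cases}$$
*Moreover, for $n\ge2$ and $\ell\ge4$,*
$$\frac{1-1/(2\ell)}{\ln(2\ell)}\le\Gamma_X(n,\ell,n)\le\frac1{\ln(\ell-1)-\ln\ln(\ell-1)}.$$

Thus the worst-case gap to $\mathsf V^n$ is $(1+o(1))\ln\ell$ for every $n\ge2$, whereas it is $\ell$ for a single agent.

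The theorem also sharpens the tightness of the inequality $\mathrm{Opt}_D\ge\mathrm{Opt}_S^n$ of [CBCG24]. When the number of actions is unbounded, every multiplier below $n$ fails.

**Corollary 4.1.** *For every $n$ and every $0<\alpha<n$, the infimum of $\mathrm{Opt}_R/\mathrm{Opt}_S^\alpha$ over instances with $n$ agents is zero.*

*Proof.* Offer the single agent the share $\alpha/n$ of the reward. Its best response maximizes $R-nc$, so its expected reward is at least $\mathsf V^n$. Hence $\mathrm{Opt}_S^\alpha\ge(1-\alpha/n)\mathsf V^n$. Now use $\Gamma_R(n,\infty,n)=0$. ∎

## 5 The Bayesian Problem

Each agent now has a private type $\lambda_i\in\Lambda_i$. The profile $\lambda\in\Lambda=\prod_i\Lambda_i$ is drawn from a known prior $G$. Costs $c_i^{\lambda_i}$ depend on the agent's own type, and outcome distributions $F_a^\lambda$ may depend on the whole profile. Every type has an action of cost zero. Types are *single-dimensional* if $\lambda_i\ge0$, $c_i^{\lambda_i}=\lambda_ic_i$, and $F$ does not depend on $\lambda$.

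We define $R^\lambda$, $c^\lambda$, $\mathsf V^\alpha(\lambda)$ and $\mathsf{Sw}(\lambda)$ as before for each $\lambda$. We set $\mathsf V^\alpha:=\mathbb E_G[\mathsf V^\alpha(\lambda)]$ and $\mathsf{Sw}:=\mathsf V^1$. All functions of types are assumed measurable.

A contract assigns recommendations and payments, deterministic or randomized, to each profile of reported types. As in [CBCG24], we impose two conditions at every true profile $\lambda$, assuming that the other agents report truthfully and obey.

- **DSIC.** No agent gains in expectation by misreporting, by disobeying the recommendation, or by doing both.
- **IR.** A truthful and obedient agent has non-negative expected utility.

Limited liability is imposed only where stated.

## 6 Approximation Results in the Bayesian Setting

For $t\ge0$, the contract $\mathrm{Affine}_t$ responds to the reports $\lambda$ by recommending
$$a^\lambda\in\arg\max_a\{tR^\lambda(a)-c^\lambda(a)\}$$
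and paying
$$p^{\lambda,i}(\omega):=t\,r_\omega-\sum_{j\ne i}c_j^{\lambda_j}(a_j^\lambda).$$
Ties are broken in a fixed order. This is the contract of [CBCG24], who use $t=1/(n(1+\delta))$. We also allow $t>1/n$. The shares then sum to more than one, but the fixed fees can make up the difference.

**Theorem 6.1.** *Every contract $\mathrm{Affine}_t$ is DSIC and IR. Let $\alpha>1$, and draw $t\in[0,1/\alpha]$ with density proportional to $(1-t)^{n-2}$. Then, at every type profile $\lambda$, the principal's expected utility is exactly $\beta_n(\alpha)\,\mathsf V^\alpha(\lambda)$. Consequently, for every prior, some fixed $t$ gives utility at least $\beta_n(\alpha)\,\mathsf V^\alpha$.*

The distribution of $t$ does not depend on the prior. For $n\ge2$,
$$\beta_n(\alpha)=\frac{n-1}{\alpha\big((1-1/\alpha)^{1-n}-1\big)}.$$
For $\alpha>n$, the inequality $(1-t)^n\ge1-nt$ gives $\beta_n(\alpha)\ge\rho(n/\alpha)>1-n/\alpha$. At $\alpha=n$, where (1) gives nothing, $\beta_n(n)$ tends to $1/(e-1)$ as $n$ grows.

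The next theorem shows that this fraction is optimal over the whole range of parameters.

**Theorem 6.2.** *Let $n\ge1$, $\alpha>1$ and $\varepsilon>0$. There is a success-failure instance with binary actions, finitely many types and $\mathsf V^\alpha>0$ in which every randomized DSIC and IR contract has utility at most $(\beta_n(\alpha)+\varepsilon)\mathsf V^\alpha$. For $\alpha\le1$, the same holds with $0$ in place of $\beta_n(\alpha)$. The instance can be chosen to have either*

(a) *single-dimensional, correlated types; or*

(b) *independent, uniformly distributed types, on which the outcome distributions depend.*

Under limited liability, [CBCG24] show that deterministic contracts cannot guarantee any fraction of $\mathsf V^\alpha$. We show that randomization does not remove this obstacle.

**Proposition 6.1.** *For every $n\ge2$ and $\alpha>0$, there is an instance with $\mathsf V^\alpha>0$ in which no randomized DSIC contract with limited liability has positive utility. Types are single-dimensional, and only one agent has more than one type.*

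### 6.1 Guarantees for Social Welfare

We finally combine Theorem 6.1 with the change of variables used in [ADLT23, CBCG24].

**Corollary 6.1.** *Suppose that types are single-dimensional, with a density $g$ on $\Lambda$ that is non-increasing in the coordinatewise order. Let $\alpha>1$ and $\eta$ satisfy*
$$\int_{\alpha\Lambda\cap\Lambda}\mathsf{Sw}(\lambda)g(\lambda)\,d\lambda\ge\eta\,\mathsf{Sw}.$$
*Then some $\mathrm{Affine}_t$ has utility at least $\eta\,\alpha^{-n}\beta_n(\alpha)\,\mathsf{Sw}$. In particular, if $\Lambda=[0,d]^n$ and $n\ge2$, some $\mathrm{Affine}_t$ has utility at least $(n-1)4^{-n}\,\mathsf{Sw}$.*

*Proof.* Single-dimensional types satisfy $\mathsf V^\alpha(\lambda)=\mathsf{Sw}(\alpha\lambda)$. Therefore
$$\mathsf V^\alpha=\alpha^{-n}\int_{\alpha\Lambda}\mathsf{Sw}(\lambda)\,g(\lambda/\alpha)\,d\lambda\ge\alpha^{-n}\int_{\alpha\Lambda\cap\Lambda}\mathsf{Sw}(\lambda)\,g(\lambda)\,d\lambda\ge\eta\,\alpha^{-n}\mathsf{Sw}.$$
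Apply Theorem 6.1. For the cube, take $\alpha=2$ and $\eta=1$, and note that $\beta_n(2)=(n-1)/(2^n-2)$. ∎

On the cube, the fraction in [CBCG24] is $\delta/(n^n(1+\delta)^{n+1})$, whose maximum over $\delta$ is $(n+1)^{-(n+1)}$. Together with the following example, Corollary 6.1 shows that the correct order is $2^{-\Theta(n)}$.

**Proposition 6.2.** *There is an instance with single-dimensional types, uniform on $[0,1]^n$, in which $\mathsf{Sw}>0$ and every randomized DSIC and IR contract has utility at most $2^{-n}\,\mathsf{Sw}$.*

## A Proofs Omitted from Section 3

**Proof of Lemma 3.1.** (a) Let $c_i(a_i)=\gamma_k$ and $c_i(b_i)=\gamma_{k'}$. If $k'\ge k$, then (3) gives
$$\gamma_{k'}-\gamma_k=\sum_{k<j\le k'}\sigma_j(\sigma_j-\sigma_{j-1})\ge\sigma_k(\sigma_{k'}-\sigma_k).$$
If $k'<k$, then
$$\gamma_k-\gamma_{k'}=\sum_{k'<j\le k}\sigma_j(\sigma_j-\sigma_{j-1})\le\sigma_k(\sigma_k-\sigma_{k'}).$$
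In both cases this is the claim.

(b) For $1\le k\le\ell-1$, summing (3) and applying the Cauchy–Schwarz inequality gives
$$\gamma_k=\frac{\sigma_k^2}2+\frac12\sum_{j=1}^k(\sigma_j-\sigma_{j-1})^2\ge\frac{\sigma_k^2}2\Big(1+\frac1k\Big)\ge\frac{\sigma_k^2}2\cdot\frac{\ell}{\ell-1}.$$
Thus $s_i(a_i)^2\le2(1-1/\ell)\,c_i(a_i)$ for every action, including those of cost zero. It follows that
$$\sum_{i<j}s_i(a_i)s_j(a_j)\le\frac{n-1}2\sum_is_i(a_i)^2\le(n-1)\Big(1-\frac1\ell\Big)c(a)=(\kappa-1)\,c(a).\qquad∎$$

**Proof of Lemma 3.2.** Fix an agent $i$ and write $s:=s_i(a_i)$. If $s=0$, the agent plays an action of cost zero and is never paid, so no deviation is profitable.

Suppose that $s>0$, and let $b=(b_i,a_{-i})$. Put $P(a):=\sum_\omega F_a(\omega)p(\omega)$ and $\Delta:=c_i(b_i)-c_i(a_i)$. By the choice of $a$ and Lemma 3.1(a),
$$P(b)-P(a)\le T(b)-T(a)=\Delta+(S-s)\big(s_i(b_i)-s\big)\le\Delta+(S-s)\frac\Delta s=\frac Ss\,\Delta.$$
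The deviation changes the agent's utility by $\frac sS\big(P(b)-P(a)\big)-\Delta$, which is at most zero. ∎

**Proof of Theorem 3.2.** For $x\in[0,1]$, let $W(x):=\max_a\{xR(a)-T(a)\}$. If $a$ is any maximizer at $x$, then Lemma 3.2 with $p(\omega)=xr_\omega$ gives a linear contract that induces $a$ and has total share at most $x$. Hence
$$(1-x)R(a)\le\mathrm{Opt}_L.\tag{4}$$
The function $W$ is convex and piecewise linear, with at most $\ell^n$ pieces. We have $W(0)=0$, since the profile of zero-cost actions has team cost zero. On each piece, the slope is $R(a)$ for a profile $a$ that is a maximizer on the whole piece.

By (4), $W'(x)\le\mathrm{Opt}_L/(1-x)$ away from the breakpoints. Integrating,
$$W(x)\le\mathrm{Opt}_L\,\ln\frac1{1-x}\qquad\text{for }x<1.$$
For $x=\kappa/\alpha$, Lemma 3.1(b) gives $W(x)\ge\max_a\{xR(a)-\kappa c(a)\}=x\mathsf V^\alpha$. This proves the first claim.

On a piece $[x_0,x_1]$ with slope $R(a)$, the function $W$ grows by at most $(1-x_0)R(a)$, which is at most $\mathrm{Opt}_L$ by (4). Therefore
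$$W(1)\le\ell^n\,\mathrm{Opt}_L.\tag{5}$$
Since $W(1)\ge\mathsf V^\kappa$, the second claim follows. ∎

## B Proofs Omitted from Section 4

We begin with two observations. First, consider a deterministic contract that induces $a$ in a success-failure instance. If $R(b_i,a_{-i})<R(a)$, then (2) and $p^i(\mathsf f)\ge0$ give
$$p^i(\mathsf s)\ge\frac{c_i(a_i)-c_i(b_i)}{R(a)-R(b_i,a_{-i})}.\tag{6}$$
The principal's utility is at most $R(a)\big(1-\sum_ip^i(\mathsf s)\big)$.

Second, let $h(y):=y-1-\ln y$ for $y\ge1$. This function is increasing, and $h(y)\le(y-1)^2/2$. If $x\in(0,1)$ and $Y=1/(1-x)$, then $Y-1=xY$, so
$$Y-\frac{h(Y)}x=\frac{\ln Y}x=\frac1{\rho(x)}.\tag{7}$$

**Proof of Proposition 4.1.** Part (a) follows from (5), because $W(1)>0$.

For (b), let a contract induce $a$, and put $S:=\sum_js_j(a_j)$. If $S=0$, then $R(a)=0$ and the utility is at most zero.

Otherwise, take an agent $i$ with stake $\sigma_k>0$, and let $b_i$ be an action with the next lower stake $\sigma_{k-1}$. The deviation lowers the cost by $\sigma_k(\sigma_k-\sigma_{k-1})$. It lowers $R=T$ by
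$$\sigma_k(\sigma_k-\sigma_{k-1})+(S-\sigma_k)(\sigma_k-\sigma_{k-1})=S(\sigma_k-\sigma_{k-1}).$$
By (6), $p^i(\mathsf s)\ge s_i(a_i)/S$. These bounds sum to one, so the utility is again at most zero. Paying nothing achieves zero. ∎

**Proof of Theorem 4.1.** Positivity for $\alpha\ge\kappa$ and the lower bound are Theorem 3.2. For the remaining claims, give every agent the actions $0,\dots,\ell-1$, with costs
$$c_i(k):=\gamma\,\frac{k(k+1)}2$$
for some $\gamma>0$. Let $\bar a$ be the profile in which everyone plays $\ell-1$, and let $m:=n(\ell-1)$. Then $c(\bar a)=\gamma m\ell/2$.

*The threshold.* By (3), action $k$ has stake $k\sqrt\gamma$. Hence
$$T(\bar a)=c(\bar a)+\binom n2\gamma(\ell-1)^2=\kappa\,c(\bar a).$$
Take $\gamma$ small enough that $T\le1$, and let $R=T$. Proposition 4.1 gives $\mathrm{Opt}_D=0$. On the other hand, $\mathsf V^\alpha\ge(\kappa-\alpha)c(\bar a)>0$ for $\alpha<\kappa$.

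*The upper bound.* Let $\alpha>\kappa$. Put
$$x:=\frac{m}{\ell\alpha}=\frac{\kappa-1/\ell}{\alpha},\qquad Y:=\frac1{1-x},\qquad \nu:=\frac{2h(Y)}{m^2}.$$
Define $1=y_0<\dots<y_m=Y$ by $h(y_K)=\nu K^2/2$. Consider the success-failure instance with $\gamma=\theta\nu$ and $R(a)=\theta y_K$, where $K=\sum_ia_i$. Here $\theta>0$ is small enough that all costs and probabilities are at most one.

The function $z:=\sqrt{2h}$ is concave on $[1,\infty)$, because for $y>1$,
$$z^3z''=2hh''-(h')^2=\frac{2h(y)-(y-1)^2}{y^2}\le0.$$
Since $z(y_K)=K\sqrt\nu$, concavity gives $z'(y_K)(y_K-y_{K-1})\le\sqrt\nu$ for $K\ge1$. Multiplying by $z(y_K)$ and using $zz'=h'=1-1/y$, we obtain
$$\Big(1-\frac1{y_K}\Big)(y_K-y_{K-1})\le\nu K.\tag{8}$$

Suppose that a contract induces a profile with $K\ge1$. Apply (6) to the deviation from $a_i$ to $a_i-1$ for each agent with $a_i\ge1$. Summing over the agents and using (8),
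$$\sum_ip^i(\mathsf s)\ge\frac{\nu K}{y_K-y_{K-1}}\ge1-\frac1{y_K}.$$
So the utility is at most $\theta$. The same bound holds for $K=0$, where $R(a)=\theta$. Thus $\mathrm{Opt}_D\le\theta$.

Finally, $\alpha c(\bar a)=\theta h(Y)\alpha\ell/m=\theta h(Y)/x$. By (7),
$$\mathsf V^\alpha\ge R(\bar a)-\alpha c(\bar a)=\theta/\rho(x).\qquad∎$$

**Proof of Theorem 4.2.** The lower bounds follow from Theorem 3.2 and the monotonicity of $\rho$. Indeed, $\kappa\le n$ always, and $\kappa/n\le1-1/(2\ell)$ when $n\ge2$. It remains to bound $\Gamma_R$ from above.

Let $L:=\ell-1$ and $Y>1$. Put $\xi:=(\ln Y)/L$, $y_k:=e^{k\xi}$ and $q:=e^{-\xi/n}$. Consider the success-failure instance with actions $0,\dots,L$ and
$$R(a):=\theta\prod_iy_{a_i}^{1/n},\qquad c_i(k):=\frac{\theta(1-q)}n\sum_{j=1}^k(y_j-1),$$
where $\theta>0$ is small enough that all costs and probabilities are at most one.

*Upper bound on $\mathrm{Opt}_R$.* Lowering one action by one step multiplies $R$ by $q$. So, for $k\ge1$, condition (2) for the deviation from $k$ to $k-1$ reads
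$$\sum_{a:\,a_i=k}\mu(a)\big(\pi^i_a(\mathsf s)-\pi^i_a(\mathsf f)\big)(1-q)R(a)\ge\sum_{a:\,a_i=k}\mu(a)\,\frac{\theta(1-q)(y_k-1)}n.$$
Divide by $1-q$, sum over $k$ and $i$, and use limited liability and $y_0=1$. The total expected payment is then at least
$$\theta\,\mathbb E_\mu\Big[\frac1n\sum_iy_{a_i}-1\Big]\ge\mathbb E_\mu[R(a)]-\theta,$$
by the inequality of arithmetic and geometric means. Hence $\mathrm{Opt}_R\le\theta$.

*Lower bound on $\mathsf V^\alpha$.* We have $1-q\le\xi/n$. Comparing a Riemann sum with its integral gives
$$\xi\sum_{j=1}^L(y_j-1)=\xi(Y-1)+\xi\sum_{j=0}^{L-1}(e^{j\xi}-1)\le\xi(Y-1)+h(Y).$$
The profile in which everyone plays $L$ therefore shows that
$$\frac{\mathsf V^\alpha}\theta\ge Y-\frac\alpha n\Big(h(Y)+\frac{(Y-1)\ln Y}L\Big).\tag{9}$$

For $\alpha>n$, take $Y=1/(1-n/\alpha)$ and let $L\to\infty$. By (7), the right-hand side of (9) tends to $1/\rho(n/\alpha)$.

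For $\alpha\le n$, the right-hand side is at least $1+\ln Y-(Y-1)(\ln Y)/L$. Take $L\ge3$ and $Y=L/\ln L$, so that $1<Y\le L$ and $(Y-1)\ln Y\le L$. Then $\mathsf V^\alpha/\theta\ge\ln L-\ln\ln L$. This proves the bound for finite $\ell$, and it is unbounded as $L\to\infty$. ∎

## C Proofs Omitted from Section 6

**Proof of Theorem 6.1.** Fix the true profile $\lambda$, and let $W(t):=\max_a\{tR^\lambda(a)-c^\lambda(a)\}\ge0$.

We first check the incentives, as in [CBCG24]. If agent $i$ misreports or disobeys, and the profile $b$ is played as a result, the agent's utility is $tR^\lambda(b)-c^\lambda(b)\le W(t)$. Truthful and obedient behavior gives exactly $W(t)$. So the contract is DSIC and IR.

The principal receives the welfare minus the agents' utilities. Since $c^\lambda(a^\lambda)=tR^\lambda(a^\lambda)-W(t)$, this is
$$U(t)=R^\lambda(a^\lambda)-c^\lambda(a^\lambda)-nW(t)=(1-t)R^\lambda(a^\lambda)-(n-1)W(t).$$
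The function $W$ is continuous and piecewise linear, with $W(0)=0$. Except at finitely many points, $W'(t)=R^\lambda(a^\lambda)$, and hence
$$\frac d{dt}\big[(1-t)^{n-1}W(t)\big]=(1-t)^{n-2}\,U(t).$$
Let $\tau:=1/\alpha$, so that $W(\tau)=\tau\mathsf V^\alpha(\lambda)$. Integrating over $[0,\tau]$,
$$\mathbb E_t[U(t)]=\frac{\tau(1-\tau)^{n-1}}{\int_0^\tau(1-t)^{n-2}dt}\,\mathsf V^\alpha(\lambda)=\frac{\tau}{\int_0^\tau(1-t)^{-n}dt}\,\mathsf V^\alpha(\lambda)=\beta_n(\alpha)\,\mathsf V^\alpha(\lambda).$$
The middle equality follows by evaluating both integrals. Taking the expectation over $\lambda$ shows that some $t$ achieves at least $\beta_n(\alpha)\mathsf V^\alpha$. ∎

**Proof of Theorem 6.2.** The welfare $\mathsf V^\alpha$ is non-increasing in $\alpha$. The function $\beta_n$ is continuous and tends to $0$ as $\alpha\downarrow1$. It is therefore enough to treat rational $\alpha>1$. Fix a large integer $D$, put $\xi:=1/(\alpha D)$, and write $|\lambda|:=\sum_i\lambda_i$.

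*The instance for (a).* Each agent either works or shirks, and the project succeeds exactly when everyone works. Shirking is free. Working costs $\xi\lambda_i$, where $\lambda_i\in\{0,\dots,D\}$.

Let $Z:=\{\lambda:|\lambda|\le D\}$. Define positive weights on $Z$ recursively by $w(0)=1$ and
$$w(\lambda)\,(1-\xi|\lambda|)=\xi\sum_i\sum_{0\le z<\lambda_i}w(z,\lambda_{-i})\qquad\text{for }\lambda\ne0.\tag{10}$$
This is well defined because $\xi|\lambda|\le1/\alpha<1$. The prior is proportional to $w$ on $Z$, and it is zero elsewhere.

*Upper bound on the principal's utility.* Fix a randomized DSIC and IR contract. At the profile $\lambda\in Z$, let $x(\lambda)$ be the probability that everyone is told to work. Let $u_i(\lambda)\ge0$ be the utility of agent $i$, and $P(\lambda)$ that of the principal.

If $\lambda_i\ge1$, type $\lambda_i-1$ can report $\lambda_i$ and obey. This gives the same payments as type $\lambda_i$ receives, and saves $\xi$ whenever the agent works. Also, the expected welfare is at most $x(\lambda)(1-\xi|\lambda|)$. Therefore
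$$u_i(\lambda_i-1,\lambda_{-i})\ge u_i(\lambda)+\xi x(\lambda),\qquad P(\lambda)\le x(\lambda)(1-\xi|\lambda|)-\sum_iu_i(\lambda).\tag{11}$$
Iterating the first inequality and using IR,
$$u_i(\lambda)\ge\xi\sum_{z>\lambda_i:\ (z,\lambda_{-i})\in Z}x(z,\lambda_{-i}).$$
Substitute this into the second inequality, multiply by $w(\lambda)$, and exchange the order of summation. By (10),
$$\sum_{\lambda\in Z}w(\lambda)P(\lambda)\le\sum_{\lambda\in Z}x(\lambda)\Big[w(\lambda)(1-\xi|\lambda|)-\xi\sum_i\sum_{z<\lambda_i}w(z,\lambda_{-i})\Big]=x(0)\le1.\tag{12}$$

*The virtual social welfare.* Let $M_k:=\sum_{|\lambda|\le k}w(\lambda)$, so that $M_0=1$. Sum (10) over the profiles with $|\lambda|=k\ge1$. For each $i$, every profile of sum less than $k$ appears exactly once on the right. Hence $(M_k-M_{k-1})(1-k\xi)=n\xi M_{k-1}$, and
$$\ln M_k=\sum_{j=1}^k\ln\Big(1+\frac{n\xi}{1-j\xi}\Big)=-n\ln(1-k\xi)+O(\xi).$$
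For fixed $n$ and $\alpha$, the error is uniform in $k\le D$. On $Z$ we have $\mathsf V^\alpha(\lambda)=1-|\lambda|/D$. Thus, as $D\to\infty$,
$$\sum_{\lambda\in Z}w(\lambda)\mathsf V^\alpha(\lambda)=\frac1D\sum_{k=0}^{D-1}M_k\ \longrightarrow\ \alpha\int_0^{1/\alpha}\frac{dt}{(1-t)^n}=\frac1{\beta_n(\alpha)}.\tag{13}$$
Dividing (12) by (13) proves (a).

*The instance for (b).* The weights are rational. Rescale them by a common factor to positive integers $v(\lambda)$, set $v=0$ outside $Z$, and choose an integer $Q\ge\max v$. The type of agent $i$ is now a pair $(\lambda_i,k_i)$, drawn independently and uniformly from $\{0,\dots,D\}\times\{0,\dots,Q-1\}$. Costs are as before.

Call the profile $(\lambda,k)$ *live* if $(\sum_ik_i)\bmod Q<v(\lambda)$. At a live profile, the project succeeds exactly when everyone works. At any other profile it always fails. There the virtual welfare is zero, and the principal's utility is at most zero by IR.

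For fixed $\lambda$ and $k_{-i}$, exactly $v(\lambda)$ values of $k_i$ give a live profile. So the probability of a live profile with first components $\lambda$ is proportional to $w(\lambda)$. Moreover, conditional on this event, $k_{-i}$ is uniform.

For $\lambda\in Z$, redefine $x(\lambda)$, $u_i(\lambda)$ and $P(\lambda)$ as averages over the vectors $k$ for which $(\lambda,k)$ is live. The second inequality in (11) follows by averaging.

For the first inequality, fix $k_{-i}$. Take any live profile with first components $(\lambda_i-1,\lambda_{-i})$ and any live profile with first components $\lambda$, both having this $k_{-i}$. They differ only in the type of agent $i$, and they have the same outcome distributions. So the same misreport gives the inequality for this pair. Average it over both choices of $k_i$, and then over $k_{-i}$.

Thus (11) holds, and (12) and (13) complete the proof as before. ∎

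**Proof of Proposition 6.1.** By monotonicity of $\mathsf V^\alpha$, we may assume $\alpha\ge1$. Put $\gamma:=1/(3\alpha)$ and $q:=\gamma^2/2$. Agents $3,\dots,n$ have a single free action. Agents 1 and 2 either work or shirk, and shirking is free.

Working costs $\gamma$ for agent 2. Agent 1 is *efficient* with probability $q$ and then works at cost $\gamma$. Otherwise agent 1 is *inefficient* and works at cost $1$.

The success probability is $1$ if both agents work, $\gamma$ if only agent 2 works, and $0$ if agent 2 shirks. Thus $\mathsf V^\alpha\ge q(1-2\alpha\gamma)=q/3>0$.

Fix a DSIC contract with limited liability. All agents have non-negative utility, since each can play a free action. Let $x$ be the probability that both agents are told to work after the report "efficient". The expected welfare is at most $x$ when agent 1 is efficient, and at most zero otherwise.

The efficient type has non-negative utility, so its expected payment is at least $\gamma x$. Suppose that the inefficient type reports "efficient" and always shirks. For every recommended profile, each outcome then has at least $\gamma$ times the probability that it has under obedience. Payments are non-negative, so this deviation earns at least $\gamma^2x$.

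By DSIC, the inefficient type has utility at least $\gamma^2x$. The principal's utility is therefore at most
$$qx-(1-q)\gamma^2x\le0.\qquad∎$$

**Proof of Proposition 6.2.** Let the project succeed exactly when everyone works. Working costs $\lambda_i$, and shirking is free. Then $\mathsf{Sw}=\mathbb E[(1-|\lambda|)_+]>0$, where $|\lambda|=\sum_i\lambda_i$.

Fix a DSIC and IR contract. Let $u_i(\lambda)$ be the utility of agent $i$, let $x_i(\lambda)$ be the probability that this agent works, and let $x(\lambda)\le x_i(\lambda)$ be the probability that everyone works. Reporting $z$ and obeying shows that
$$u_i(\lambda)\ge u_i(z,\lambda_{-i})+(z-\lambda_i)\,x_i(z,\lambda_{-i})\qquad\text{for all }z\in[0,1].$$
So $u_i$ is convex in $\lambda_i$, with subgradient $-x_i$. Together with IR, this gives $u_i(\lambda)\ge\int_{\lambda_i}^1x(z,\lambda_{-i})\,dz$, and hence $\mathbb E[u_i]\ge\mathbb E[\lambda_ix(\lambda)]$.

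The expected welfare is at most $\mathbb E[x(\lambda)(1-|\lambda|)]$. Subtracting the agents' utilities, the principal receives at most
$$\mathbb E\big[x(\lambda)(1-2|\lambda|)\big]\le\mathbb E\big[(1-2|\lambda|)_+\big]=2^{-n}\,\mathsf{Sw}.\qquad∎$$
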